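# Optimal rates and stability in the limit theory of finite trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elek and Tardos proved that the sampling limits of finite trees are exactly the dendrons, and that the limit is unique. We show that the convergence holds in the $L^1$ coupling distance, that it extends to precisely those sequences of spaces that asymptotically satisfy the four-point condition, and that the three parts of their result have quantitative forms with optimal rates. A space of diameter at most 1 with mean four-point defect $\gamma$ is within $O(\sqrt\gamma)$ of a tree. A dendron can be recovered from $r$ sample points with error $O(\sqrt{\log r/r})$. Every dendron is within $O(n^{-1/3})$ of an $n$-vertex tree. The first bound improves Yim's cube-root bound in the Chatterjee–Sloman problem and answers his question on the optimal exponent.

## 1. Introduction

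### 1.1 Setting

A *space* $X=(\Omega,\mu,d)$ is a standard Borel probability space with a symmetric measurable function $d:\Omega^2\to[0,\infty)$ satisfying the triangle inequality. We allow $d(x,x)>0$. Put $\operatorname{diam}X=\sup d$ and $m(X)=\iint d\,d\mu\,d\mu$. We use three kinds of tree-like spaces.

* A *finite tree* carries the uniform measure on its vertices and the graph distance divided by the diameter.
* A *long dendron* [ET] is a separable complete real tree $T$ with a Borel probability measure $\nu$ on $T\times[0,\infty)$ that gives positive mass to $B\times[0,\infty)$ for every branch $B$. We regard it as a space on $\operatorname{supp}\nu$, with $d((p,a),(p',a'))=d_T(p,p')+a+a'$. It is a *dendron* if its diameter is at most 1.
* A *finite tree space* is a finite family of points of a real tree, with repetitions allowed, together with a probability measure. It can be viewed as a long dendron with $a=0$.

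For independent points $x_1,\dots,x_r$ with law $\mu$, put $M_{ij}=d(x_i,x_j)$ for $i\ne j$ and $M_{ii}=0$. Let $\tau_r(X)$ be the law of $M$. Let $X[r]$ be the random space $\{1,\dots,r\}$ with the uniform measure and distance $M$. A sequence $X_n$ *converges in sampling* if $\tau_r(X_n)$ converges weakly to a probability measure for every $r$.

The $L^1$ coupling distance, or Gromov–Wasserstein distance [M], is
$$\delta_1(X,X')=\inf_\pi\iint|d(x,y)-d'(x',y')|\,d\pi(x,x')\,d\pi(y,y'),$$
where $\pi$ ranges over the couplings of $\mu$ and $\mu'$. We call the integral the *cost* of $\pi$. Truncating the integrand at 1 defines $\delta_0$; compare [GPW]. Both distances satisfy the triangle inequality, by gluing couplings. They agree on spaces of diameter at most 1.

Write $(x|y)_w=\frac12(d(x,w)+d(y,w)-d(x,y))$. The *four-point defect* is
$$\begin{aligned}\Delta(x,y,z,w)&=\big(\min\{(x|z)_w,(y|z)_w\}-(x|y)_w\big)_+\\
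&=\tfrac12\big(d(x,y)+d(z,w)-\max\{d(x,z)+d(y,w),\ d(y,z)+d(x,w)\}\big)_+ .\end{aligned}$$
Let $\operatorname{hyp}X$ be its mean on four independent points. The defect vanishes on real trees. It also vanishes on long dendrons, because the marks $a$ cancel.

Throughout, $c$ and $C$ denote positive absolute constants.

### 1.2 Previous results

Elek and Tardos [ET, Theorems 1–3] proved three statements. Every sampling limit of finite trees is a dendron. Every dendron is such a limit. A long dendron is determined up to isomorphism by the measures $\tau_r$. Janson [J] extended the theory to arbitrary normalizations, and Gufler [G] proved a related representation theorem for exchangeable ultrametrics. These results give no rates.

For spaces that are only approximately trees, Chatterjee and Sloman [CS] considered symmetric measurable functions $s:\Omega^2\to[0,b]$ and the quantities
$$\operatorname{Hyp}(s)=\mathbb E\big(\min\{s(x,z),s(y,z)\}-s(x,y)\big)_+,\qquad \operatorname{Tree}(s)=\inf\mathbb E\,|s(x,y)-\alpha\,(x|y)_o|.$$
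The infimum is over $\alpha\ge0$ and over graph trees with root $o$, leaf set $\Omega$, finitely many other vertices, and measurable sets of descendant leaves. Using Szemerédi's regularity lemma, they showed that small $\operatorname{Hyp}$ forces small $\operatorname{Tree}$, and they asked for a useful bound. The best previous bound is due to Yim [Y]:
$$\operatorname{Tree}(s)\le(63/e)^{1/3}\,b^{2/3}\operatorname{Hyp}(s)^{1/3}.$$
Yim showed that no exponent above $1/2$ is possible and asked whether $\operatorname{Tree}(s)\le C\sqrt{b\operatorname{Hyp}(s)}$ holds [Y, Section 5].

### 1.3 New results

The first theorem weakens the hypothesis of the Elek–Tardos limit theorem to a necessary and sufficient one, and strengthens its conclusion.

**Theorem A (limits).** *Let the spaces $X_n$ converge in sampling. The following are equivalent.*

1. *The defect of four independent points of $X_n$ tends to $0$ in probability.*
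2. *There is a long dendron $D$ with $\tau_r(X_n)\to\tau_r(D)$ for all $r$.*
3. *There is a long dendron $D$ with $\delta_0(X_n,D)\to0$.*

*If these conditions hold and $\operatorname{diam}X_n\le1$, as for finite trees, then $D$ is a dendron and $\delta_1(X_n,D)\to0$.*

Our main contribution is the following three estimates, each of optimal order.

**Theorem B (stability).**

(a) *Every space $X$ with $m(X)<\infty$ satisfies*
$$\inf_Y\delta_1(X,Y)\le32\sqrt{m(X)\operatorname{hyp}X},$$
*where $Y$ ranges over finite tree spaces with $\operatorname{diam}Y\le2\operatorname{diam}X$.*

(b) *Every symmetric measurable $s:\Omega^2\to[0,b]$ satisfies $\operatorname{Tree}(s)\le16\sqrt{b\operatorname{Hyp}(s)}$.*

(c) *There are finite metric spaces $X_k$ of diameter $1$ with $0<\operatorname{hyp}X_k\to0$ such that $\delta_1(X_k,D)\ge\frac1{216}\sqrt{\operatorname{hyp}X_k}$ for every long dendron $D$.*

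Part (b) answers Yim's question. Part (a) needs no boundedness assumption.

To compare sampling measures, put
$$\mathcal W_r(X,X')=\inf\ \mathbb E\,\frac1{r^2}\sum_{i,j}|M_{ij}-M'_{ij}|,$$
where the infimum is over couplings of $M\sim\tau_r(X)$ and $M'\sim\tau_r(X')$.

**Theorem C (quantitative uniqueness).** *Let $r\ge2$.*

(a) *If $\operatorname{diam}X\le1$, then*
$$\mathbb E\,\delta_1(X,X[r])\le C\sqrt{\frac{\log r}r}+64\sqrt{\operatorname{hyp}X}.$$
*Consequently, for every dendron $D$,*
$$\mathcal W_r(X,D)\le\delta_1(X,D)\le\mathcal W_r(X,D)+2C\sqrt{\frac{\log r}r}+64\sqrt{\operatorname{hyp}X}.\tag{1}$$

(b) *For every Borel rule $\widehat D$ that assigns a space to an $r\times r$ matrix, there is a dendron $D$ with*
$$\mathbb E_{M\sim\tau_r(D)}\,\delta_1(D,\widehat D(M))\ge c\sqrt{\frac{\log r}r}.$$

Thus the minimax error for reconstructing a dendron has order exactly $\sqrt{\log r/r}$. We do not claim that the logarithm is also necessary in (1).

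**Theorem D (realization).** *For $n\ge2$,*
$$c\,n^{-1/3}\le\sup_D\ \min_T\ \delta_1(D,T)\le C\,n^{-1/3},$$
*where $D$ ranges over dendrons and $T$ over finite trees with $n$ vertices.*

### 1.4 Results and ideas used

Besides standard facts, we use the following results. Here $W_1$ is the Kantorovich distance for the $\ell^1$ norm on the plane.

* **Existence of limits** ([J, Section 3], building on [ET]). A sequence of separable measured real trees that converges in sampling has a long dendron as its limit. We use this only for Theorem A.
* **Matching, upper bound** ([T]; see [BL, Theorem 3]). Let $\sigma_r$ be the empirical measure of $r\ge2$ independent points with any law $\sigma$ on $[0,1]^2$. Then $\mathbb EW_1(\sigma,\sigma_r)\le C\sqrt{\log r/r}$.
* **Matching, lower bound** ([AKT]; see [BL]). Two independent empirical measures, each of $r\ge2$ uniform points in $[0,1]^2$, satisfy $\mathbb EW_1(\sigma_r,\sigma_r')\ge c\sqrt{\log r/r}$.

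As in [CS, YG, Y], we prove Theorem B by clustering the threshold graphs $\{s>t\}$. The difficulty is to make the clusterings nested without accumulating errors from one level to the next. We do this by requiring each cluster to be dense and expanding, a property that survives the addition of edges. Expansion as a clustering criterion appears in [KVV]. Our merging step resembles average linkage, and our treatment of neighbourhoods resembles the cleaning step in [BBC].

The deduction of (1) from a sampling estimate follows the pattern of dense graph limits [BCLSV]. A graphon analogue of the passage from sampling convergence to $L^1$ convergence appears in [LS].

## 2. A clustering lemma

Let $(V,\mu)$ be a finite probability space and let $G\subseteq V^2$ be symmetric, with loops allowed. Write
$$N(x)=\{y:(x,y)\in G\},\qquad e(A,B)=\mu^2(G\cap(A\times B)).$$
A triple $(x,y,z)$ is *bad* if $(x,z),(y,z)\in G$ and $(x,y)\notin G$. Let $\beta(G)$ be the $\mu^3$-measure of the bad triples.

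Fix $\eta>0$. Call $K\subseteq V$ *good* if the following three conditions hold.

* (G1) $\mu(K)\ge\eta$.
* (G2) $e(K,K)\ge\frac34\mu(K)^2$.
* (G3) $e(U,K\setminus U)\ge\frac\eta4\min\{\mu(U),\mu(K\setminus U)\}$ for every $U\subseteq K$.

A good set remains good when edges are added to $G$.

**Lemma 1.** *If $A$ and $B$ are disjoint good sets with $e(A,B)\ge\frac34\mu(A)\mu(B)$, then $K=A\cup B$ is good.*

*Proof.* Conditions (G1) and (G2) are immediate. For $U\subseteq K$, put $a=\mu(U\cap A)/\mu(A)$ and $b=\mu(U\cap B)/\mu(B)$. Replacing $U$ by $K\setminus U$ if necessary, assume $a\le\frac12$. We show that $e(U,K\setminus U)\ge\frac\eta4\mu(U)$.

The edges inside $A$ contribute at least $\frac\eta4\mu(U\cap A)$. If $b\le\frac12$, the edges inside $B$ contribute at least $\frac\eta4\mu(U\cap B)$, and we are done.

If $b>\frac12$, the proportion of $A\times B$ separated by $U$ is
$$a(1-b)+(1-a)b=\tfrac12+\tfrac12(1-2a)(2b-1)\ge\tfrac12.$$
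At most a quarter of $A\times B$ lies outside $G$. So the edges between $A$ and $B$ contribute at least $\frac14\mu(A)\mu(B)\ge\frac\eta4\mu(U\cap B)$. ∎

**Lemma 2.** *Let $\mathcal K_0$ be a possibly empty family of disjoint good sets. There is a family $\mathcal K$ of disjoint good sets such that each member of $\mathcal K_0$ lies in a member of $\mathcal K$, and such that $E=\bigcup_{K\in\mathcal K}K\times K$ satisfies*
$$\mu^2(G\,\triangle\,E)\le2\eta\,\mu\{z:N(z)\ne\emptyset\}+\frac{32}\eta\,\beta(G).$$

*Proof.* Starting from $\mathcal K_0$, apply either of the following operations for as long as possible.

* Add a good set that is disjoint from all current members.
* Replace two members $A,B$ satisfying $e(A,B)\ge\frac34\mu(A)\mu(B)$ by their union.

All members stay good by Lemma 1. Each operation enlarges $\bigcup K\times K$, so the process stops at some family $\mathcal K$.

Put $R=V\setminus\bigcup\mathcal K$. Write $\beta(G)=\beta_0+\beta_1$, where $\beta_0$ counts the bad triples $(x,y,z)$ with $x\in R$ and $\beta_1$ counts the others.

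*Pairs meeting $R$.* Fix $z\in V$, and put
$$A_z=N(z)\cap R,\qquad K_z=\{x\in A_z:\mu(A_z\setminus N(x))\le\eta/4\}.$$
Suppose that $\mu(K_z)\ge\eta$. Each point of $K_z$ then misses at most a quarter of $K_z$, which gives (G2). If $U$ is the lighter side of a cut of $K_z$, then each point of $U$ has neighbours of mass at least $\eta/2-\eta/4$ on the other side, which gives (G3). So $K_z$ is a good subset of $R$, contradicting termination.

Hence $\mu(K_z)<\eta$. Markov's inequality applied to $A_z\setminus K_z$ gives
$$\mu(A_z)\le\eta\,\mathbf 1_{N(z)\ne\emptyset}+\frac4\eta\,\mu^2(A_z^2\setminus G).$$
If $(x,y)\in A_z^2\setminus G$, then $(x,y,z)$ is a bad triple with $x\in R$. Integrating over $z$, the part of $G\,\triangle\,E$ with a coordinate in $R$ has measure at most
$$2e(V,R)\le2\eta\,\mu\{z:N(z)\ne\emptyset\}+8\beta_0/\eta.\tag{2}$$

*Pairs avoiding $R$.* For $K\in\mathcal K$, put
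$$f_K(x)=\min\{\mu(K\cap N(x)),\ \mu(K\setminus N(x))\}.$$
Applying (G3) to the sets $K\cap N(x)$ gives
$$\frac\eta4\sum_{K\in\mathcal K}f_K(x)\le e(N(x),V\setminus N(x)).$$
The right side is the measure of the pairs $(y,z)$ for which $(x,y,z)$ is bad. Therefore
$$\sum_{K,L\in\mathcal K}\int_Lf_K\,d\mu\le4\beta_1/\eta.\tag{3}$$

Fix $K,L\in\mathcal K$, possibly equal. Put $p=e(K,L)/(\mu(K)\mu(L))$ and $g=\mathbf 1_G$. Sample $x,x'\in K$ and $y,y'\in L$ independently from the normalized measures. Then
$$2p(1-p)=\mathbb P\big(g(x,y)\ne g(x',y')\big)\le\mathbb P\big(g(x,y)\ne g(x',y)\big)+\mathbb P\big(g(x',y)\ne g(x',y')\big).$$
Given $y$, the first event on the right has probability at most $2f_K(y)/\mu(K)$. Given $x'$, the second has probability at most $2f_L(x')/\mu(L)$. Thus
$$p(1-p)\,\mu(K)\mu(L)\le\int_Lf_K\,d\mu+\int_Kf_L\,d\mu.\tag{4}$$

If $K\ne L$, the proportion of $K\times L$ lying in $G\,\triangle\,E$ is $p$, and $p<\frac34$ by termination. If $K=L$, the proportion is $1-p$, and $p\ge\frac34$ by (G2). In both cases the proportion is at most $4p(1-p)$.

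Summing (4) over ordered pairs $(K,L)$ and using (3), the pairs avoiding $R$ contribute at most $32\beta_1/\eta$. Adding (2) completes the proof. ∎

The bound in Lemma 2 does not depend on $\mathcal K_0$. This is why errors will not accumulate over the levels.

## 3. Stability: proof of Theorem B

Call a symmetric function $u\ge0$ *hierarchical* if $u(x,y)\ge\min\{u(x,z),u(z,y)\}$ for all $x,y,z$. Equivalently, each superlevel set of $u$ is a union of squares $K\times K$ over disjoint sets $K$, which we call its *classes*.

We will use a standard gluing construction. Let $u$ be hierarchical on a finite set, with $u(x,y)\le h(x)$ for all $x,y$. Take a segment $[0,h(x)]$ for each $x$, and identify the segments of $x$ and $y$ along $[0,u(x,y)]$. These identifications are transitive and produce a rooted real tree. For $x\ne y$, the points at heights $a$ and $a'$ on their segments are at distance
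$$a+a'-2\min\{a,a',u(x,y)\}.\tag{5}$$

**Proposition 3.** *Let $(\Omega,\mu)$ be a probability space, let $h\in L^1(\mu)$, and let $s$ be symmetric and measurable with $0\le s(x,y)\le h(x)$. For every $\varepsilon>0$ there are step functions $\bar h$ and $u$, on a common finite measurable partition, such that $u$ is hierarchical, $u(x,y)\le\bar h(x)\le\sup h$, and*
$$\|h-\bar h\|_1\le\varepsilon,\qquad\|s-u\|_1\le16\sqrt{\|h\|_1\operatorname{Hyp}(s)}+\varepsilon.$$

*Proof.* Choose $\eta>0$ with
$$2\eta\|h\|_1+\frac{32}{\eta}\operatorname{Hyp}(s)\le16\sqrt{\|h\|_1\operatorname{Hyp}(s)}+\varepsilon/2.$$
Let $0<\varepsilon'\le\varepsilon$. Choose a finite partition $V$ into sets of positive measure such that the cell averages $\bar h$ and $\bar s$ are within $\varepsilon'$ of $h$ and $s$ in $L^1$. Then
$$\bar s(x,y)\le\bar h(x),\qquad\|\bar h\|_1=\|h\|_1,\qquad\operatorname{Hyp}(\bar s)\le\operatorname{Hyp}(s)+3\varepsilon'.$$

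For $t\ge0$, let $G_t=\{\bar s>t\}\subseteq V^2$. A triple is bad in $G_t$ exactly when $\bar s(x,y)\le t<\min\{\bar s(x,z),\bar s(y,z)\}$. Hence
$$\int_0^\infty\beta(G_t)\,dt=\operatorname{Hyp}(\bar s).$$
Also, a vertex $z$ with a neighbour in $G_t$ satisfies $\bar h(z)>t$.

As $t$ decreases, $G_t$ runs through a finite increasing sequence of graphs. The first is the empty graph, which has no good sets. Apply Lemma 2 to these graphs in turn, using each output as the next input. This is allowed because good sets stay good. We obtain symmetric transitive relations $E_t$ that increase as $t$ decreases.

The function $u_0=\int_0^\infty\mathbf 1_{E_t}\,dt$ is therefore hierarchical, and
$$\|\bar s-u_0\|_1\le\int_0^\infty\mu^2(G_t\,\triangle\,E_t)\,dt\le2\eta\|h\|_1+\frac{32}\eta\big(\operatorname{Hyp}(s)+3\varepsilon'\big).$$
Put $u(x,y)=\min\{u_0(x,y),\bar h(x),\bar h(y)\}$. This function is hierarchical and is pointwise at least as close to $\bar s$ as $u_0$ is. Taking $\varepsilon'(1+96/\eta)\le\varepsilon/2$ finishes the proof. ∎

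**Proof of B(a).** For $w\in\Omega$, put $h_w=d(w,\cdot)$ and $s_w=(\cdot|\cdot)_w$. By the triangle inequality, $h_w$ is integrable and $0\le s_w(x,y)\le h_w(x)$. By Cauchy–Schwarz,
$$\int\sqrt{\|h_w\|_1\operatorname{Hyp}(s_w)}\,d\mu(w)\le\sqrt{m(X)\operatorname{hyp}X}.$$
Choose $w$ for which the integrand is at most the right side, and apply Proposition 3 to $h_w$ and $s_w$. Define
$$d^*(x,y)=\bar h(x)+\bar h(y)-2u(x,y).$$
Since $d(x,y)=h_w(x)+h_w(y)-2s_w(x,y)$, we have
$$\|d-d^*\|_1\le32\sqrt{m(X)\operatorname{hyp}X}+4\varepsilon.$$

Replace each cell of the partition by $N$ points that share its mass equally. Apply the gluing construction to these points, with $\bar h$ and $u$. The tips of the segments form a finite tree space $Y$ with $\operatorname{diam}Y\le2\operatorname{diam}X$. By (5), its distance agrees with $d^*$ off the diagonal, and the diagonal has measure at most $1/N$. Thus
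$$\delta_1(X,Y)\le\|d-d^*\|_1+\frac{2\max\bar h}N.$$
Let $N\to\infty$ and then $\varepsilon\to0$. ∎

**Proof of B(b).** Apply Proposition 3 with $h\equiv b$, and fix $\alpha>0$. Build a tree with root $o$ whose internal vertices at level $j\ge1$ are the classes of $\{u\ge j\alpha\}$, with consecutive levels joined by inclusion. Attach each $x\in\Omega$ as a leaf to the deepest class containing it, or to $o$ if there is none.

Then $(x|y)_o=\lfloor u(x,y)/\alpha\rfloor+\mathbf 1_{x=y}$, so $|\alpha(x|y)_o-u(x,y)|\le\alpha$. Let $\alpha,\varepsilon\to0$. ∎

**Proof of B(c).** As in Yim's lower bound, we use many copies of a fixed obstruction. For $k\ge2$, let $X_k=\{1,\dots,k\}\times\{-1,0,1\}$ with the uniform measure. Put $d((i,a),(j,a'))=|a-a'|/2$ if $i=j$, and $1$ otherwise.

Four points form an ultrametric space, and so have zero defect, unless three of them have the same first coordinate. Hence $\operatorname{hyp}X_k\le4/k^2$.

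Choose $i\ne j$ uniformly at random, and put
$$x=(i,-1),\quad y=(i,1),\quad z=(i,0),\quad w=(j,0).$$
This quadruple has defect $1/4$. In particular, $\operatorname{hyp}X_k>0$.

Let $\pi$ be a coupling of $X_k$ and $D$ with cost $\varepsilon$. Choose partners of $x,y,z,w$ in $D$ independently, from the conditional laws of $\pi$. The partners have defect $0$, so the six distance errors sum to at least $1/2$. For each of the six pairs, the joint law of the two points and their partners has density at most $9k$ with respect to $\pi^2$. Therefore $1/2\le54k\varepsilon$, and
$$\varepsilon\ge\frac1{108k}\ge\frac1{216}\sqrt{\operatorname{hyp}X_k}.\qquad∎$$

## 4. Reconstruction: proof of Theorem C

Write $e_r(X)=\mathbb E\,\delta_1(X,X[r])$. We first record the inequalities
$$\mathcal W_r(X,X')\le\delta_1(X,X')\le\mathcal W_r(X,X')+e_r(X)+e_r(X'),\tag{6}$$
$$e_r(X)\le e_r(X')+2\delta_1(X,X').\tag{7}$$
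The first inequality in (6) follows by drawing $r$ independent pairs from a coupling of $X$ and $X'$. Matching equal labels gives $\delta_1(X[r],X'[r])\le r^{-2}\sum_{i,j}|M_{ij}-M'_{ij}|$. The other two inequalities now follow from the triangle inequality.

The same proofs work when every absolute difference is truncated at 1. We denote the truncated quantities by $\mathcal W_r^0$, $\delta_0$ and $e_r^0$.

**Lemma 4.** *Let $Y$ be a finite tree space of diameter at most $1$, let $w$ be one of its points, and put $s=(\cdot|\cdot)_w$. The points of $Y$ can be labelled $1,\dots,N$ so that, for every $y$,*
$$\sum_{i<N}|s(i+1,y)-s(i,y)|\le2.$$

*Proof.* The function $s$ is hierarchical. Among the classes of the sets $\{s>t\}$, $t\ge0$, any two are therefore nested or disjoint. A depth-first ordering makes all of them intervals. Every nonempty set $\{x:s(x,y)>t\}$ is such a class and contains $y$. Hence $s(\cdot,y)$ is nondecreasing up to $y$ and nonincreasing afterwards. Its values lie in $[0,1]$. ∎

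**Proof of C(a).** First let $Y=(\Omega,\mu,d)$ be as in Lemma 4. We reduce the problem to matching in the plane. Put
$$h(x)=d(w,x),\qquad F(x)=\sum_{i<x}\int|s(i+1,y)-s(i,y)|\,d\mu(y).$$
By Lemma 4, the map $\Phi=(h,F/2)$ takes values in $[0,1]^2$. Also,
$$\int|s(x,y)-s(x',y)|\,d\mu(y)\le|F(x)-F(x')|.\tag{8}$$

Let $\mu_r$ be the empirical measure of the sample, and put $\kappa=\max_i|(\mu-\mu_r)(\{1,\dots,i\})|$. The function $y\mapsto|s(x,y)-s(x',y)|$ has total variation at most 4. Summation by parts therefore gives
$$\int|s(x,y)-s(x',y)|\,d\mu_r(y)\le|F(x)-F(x')|+4\kappa.\tag{9}$$

Since $d(x,y)=h(x)+h(y)-2s(x,y)$, we have
$$\begin{aligned}|d(x,y)-d(x',y')|\le{}&|h(x)-h(x')|+|h(y)-h(y')|\\&+2|s(x,y)-s(x',y)|+2|s(x',y)-s(x',y')|.\end{aligned}$$
Integrate this against $d\pi(x,x')\,d\pi(y,y')$, where $\pi$ couples $\mu$ and $\mu_r$. Use (8) for the third term, where $y\sim\mu$. Use (9) for the fourth, where $x'\sim\mu_r$. The cost of $\pi$ is then at most
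$$\int\big(2|h(x)-h(x')|+4|F(x)-F(x')|\big)\,d\pi+8\kappa.$$

Every coupling of $\Phi_*\mu$ and $\Phi_*\mu_r$ lifts to a coupling of $\mu$ and $\mu_r$. Moreover, $Y[r]$ is at distance zero from $(\Omega,\mu_r,d)$. Hence
$$\delta_1(Y,Y[r])\le8W_1(\Phi_*\mu,\Phi_*\mu_r)+8\kappa.$$
The map $\Phi$ does not depend on the sample, so the matching upper bound applies to the first term. The Dvoretzky–Kiefer–Wolfowitz inequality gives $\mathbb E\kappa\le C/\sqrt r$. After rescaling, every finite tree space satisfies
$$e_r(Y)\le C\operatorname{diam}(Y)\sqrt{\log r/r}.$$

For general $X$, combine this with (7) and Theorem B(a). Finally, (1) follows from (6), because $\operatorname{hyp}D=0$. ∎

**Proof of C(b).** We first encode planar measures as dendrons. Take the real tree $[0,1]$, and give the point $(t,a)\in[0,1]\times[0,\infty)$ the coordinates $z=(t+a,\,1-t+a)$. In these coordinates,
$$d(z,z')=\max\{z_1+z_2',\ z_1'+z_2\}-1.$$
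The endpoints of the tree, with mark zero, are $p=(0,1)$ and $q=(1,0)$. They satisfy $d(p,z)=z_1$ and $d(q,z)=z_2$. Every point of $Q=[\frac12,\frac34]^2$ corresponds to a valid pair $(t,a)$.

For a probability measure $\sigma$ on $Q$, let $\nu_\sigma$ consist of mass $3/5$ at $p$, mass $1/5$ at $q$, and the measure $\sigma/5$. Every branch of $[0,1]$ contains an endpoint, and all distances are at most 1. So $\nu_\sigma$ defines a dendron $D_\sigma$. We claim that
$$\delta_1(D_\sigma,D_{\sigma'})\ge W_1(\sigma,\sigma')/100.\tag{10}$$

Let $\pi$ be a coupling with cost $\varepsilon$. Since $W_1(\sigma,\sigma')\le1/2$, we may assume $\varepsilon\le1/200$. The marginals force $\pi\{(p,p)\}\ge1/5$. Restricting one of the two integrations in the cost to this atom gives
$$\int|z_1-z_1'|\,d\pi\le5\varepsilon.$$
If $z=q$ and $z'\ne q$, then $|z_1-z_1'|\ge1/4$. Hence $\pi\{(q,q)\}\ge1/5-20\varepsilon\ge1/10$. Using both atoms,
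$$\varepsilon\ge\tfrac1{10}\int\|z-z'\|_1\,d\pi\ge\tfrac1{10}W_1(\nu_\sigma,\nu_{\sigma'})=\tfrac1{50}W_1(\sigma,\sigma').$$
The equality follows from Kantorovich–Rubinstein duality, since $\nu_\sigma-\nu_{\sigma'}=(\sigma-\sigma')/5$. This proves (10).

Now let $\sigma$ be the empirical measure of independent uniform points $Z_1,\dots,Z_{2r}\in Q$. Generate $M\sim\tau_r(D_\sigma)$ by drawing $r$ labels from $\{p,q,1,\dots,2r\}$ with the appropriate probabilities, independently of the $Z_j$. Let $J$ consist of the first $r$ indices in $\{1,\dots,2r\}$ that were not drawn. Resample $Z_j$ for all $j\in J$, and call the new empirical measure $\sigma'$.

The pairs $(\sigma,M)$ and $(\sigma',M)$ have the same law. Also, $\sigma-\sigma'$ is half the difference of two independent empirical measures of $r$ uniform points in $Q$. The triangle inequality, (10), duality and the matching lower bound give
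$$2\,\mathbb E\,\delta_1(D_\sigma,\widehat D(M))\ge\mathbb E\,\delta_1(D_\sigma,D_{\sigma'})\ge c\sqrt{\log r/r}.$$
Some value of $\sigma$ therefore gives the required dendron. ∎

## 5. Limits: proof of Theorem A

The distance $\mathcal W_r^0$ is the Kantorovich distance for a bounded metric that induces the usual topology on matrices. It therefore metrizes weak convergence. So statement 3 implies statement 2, by the truncated form of (6).

Statement 2 implies statement 1, because $\Delta$ is a continuous function of the sampled $4\times4$ matrix and vanishes on long dendrons.

Now assume statement 1, and fix $0<\varepsilon<1/2$. The measures $\tau_2(X_n)$ are tight, so there is $R>0$ with $\mu_n^2\{d_n>R\}\le\varepsilon$ for all $n$. By Fubini's theorem, some set $\{x:d_n(w_n,x)\le R\}$ has measure at least $1-\varepsilon$. Let $X_n'$ be $X_n$ conditioned on this set. Then
$$\operatorname{diam}X_n'\le2R,\qquad\delta_0(X_n,X_n')\le2\varepsilon.$$
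The defect in $X_n'$ is uniformly bounded and tends to zero in probability. Hence $\operatorname{hyp}X_n'\to0$.

Theorem B(a) now gives $\limsup_n\inf_Y\delta_0(X_n,Y)\le2\varepsilon$, where $Y$ ranges over finite tree spaces. Since $\varepsilon$ is arbitrary, there are finite tree spaces $Y_n$ with $\delta_0(X_n,Y_n)\to0$. They have the same sampling limit as $X_n$. By the existence theorem quoted in §1.4, this limit is a long dendron $D$.

Next, the truncated form of (7) and a rescaling of Theorem C(a) give
$$\limsup_ne_r^0(X_n)\le4\varepsilon+2CR\sqrt{\log r/r}.$$
Thus $\lim_{r\to\infty}\limsup_ne_r^0(X_n)=0$. The same argument applied to the constant sequence $D$ gives $e_r^0(D)\to0$. By (6),
$$\delta_0(X_n,D)\le\mathcal W_r^0(X_n,D)+e_r^0(X_n)+e_r^0(D).$$
Letting $n\to\infty$ and then $r\to\infty$ proves statement 3.

Finally, if $\operatorname{diam}X_n\le1$, then $\tau_2(D)$ is supported on matrices with entries at most 1. So $D$ is a dendron and $\delta_1(X_n,D)=\delta_0(X_n,D)$. ∎

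## 6. Realization: proof of Theorem D

### Upper bound

Since $\delta_1(D,T)\le1$, we may assume that $k=\lfloor n^{1/3}\rfloor\ge3$.

A sample $D[N]$ is a finite tree space: for each sampled point $(p_i,a_i)$, attach a separate segment of length $a_i$ at $p_i$ and take its tip. By Theorem C(a), for a large multiple $N$ of $k$, some realization $Y$ of $D[N]$ satisfies $\delta_1(D,Y)\le1/k$. It has the uniform measure and diameter at most 1.

*Step 1: reduction to $k$ paths.* Fix $w\in Y$, put $h=d(w,\cdot)$ and $s=(\cdot|\cdot)_w$, and order $Y$ as in Lemma 4. Split $Y$ into $k$ consecutive blocks $B_1,\dots,B_k$ of equal size. Let $z_i$ maximize $h$ on $B_i$.

The real tree $S=\bigcup_i[w,z_i]$ has diameter at most 1. For $x\in B_i$, let $x^*$ be the point of $[w,z_i]$ at distance $h(x)$ from $w$. For $x\in B_i$ and $y\in B_j$,
$$(x^*|y^*)_w=\min\{h(x),h(y),s(z_i,z_j)\}.$$
Since $s(x,y)\le\min\{h(x),h(y)\}$, it follows that
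$$|d(x,y)-d(x^*,y^*)|\le2|s(x,y)-s(z_i,y)|+2|s(z_i,y)-s(z_i,z_j)|.$$
By Lemma 4, the oscillations of any row of $s$ over the $k$ blocks sum to at most 2. So each absolute value on the right has mean at most $2/k$, and
$$\mathbb E\,|d(x,y)-d(x^*,y^*)|\le8/k.\tag{11}$$

*Step 2: discretization.* The function $u(i,j)=\lfloor k\,s(z_i,z_j)\rfloor$ is hierarchical and integer-valued. Gluing paths of lengths $u(i,i)\le k$ according to $u$ gives a graph tree $T_0$ with at most $k^2+1$ vertices.

Let the point at height $a$ on $[w,z_i]$ correspond to the vertex at height $\lfloor ka\rfloor$ on the $i$-th path. Every vertex of $T_0$ arises in this way. By (5), graph distances in $T_0$ differ by at most 2 from $k$ times the corresponding distances in $S$. In particular, $T_0$ has diameter at most $k+2$.

For $x\in B_i$, let $v(x)$ be the vertex on the $i$-th path corresponding to $x^*$. Let $\lambda$ be the law of $v(x)$.

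*Step 3: making the measure uniform.* Extend a longest path of $T_0$ until the diameter is exactly $k+2$. The resulting tree $T_1$ has $q\le k^2+k+3\le n$ vertices.

Choose integers $n_v\ge0$, for $v\in T_1$, with sum $n-q$ and $|n_v-(n-q)\lambda(v)|\le1$. Attach $n_v$ new leaves to each $v$. This gives an $n$-vertex tree $T$ whose diameter lies between $k+2$ and $k+4$.

Project each new leaf to its neighbour. The image of the uniform measure on $T$ differs from $\lambda$ in total variation by
$$\frac1{2n}\sum_v|n_v+1-n\lambda(v)|\le\frac{3q}{2n}.$$
So we can couple $x\in Y$ with a uniform vertex of $T$ that projects to $v(x)$, except with probability at most $3q/(2n)$. For two successfully coupled points, the graph distance in $T$ is within 4 of $k\,d(x^*,y^*)$. The normalized distance is then within $8/k$ of $d(x^*,y^*)$. Together with (11), this gives
$$\delta_1(D,T)\le\frac1k+\frac8k+\frac8k+\frac{3q}n\le\frac{22}k\le Cn^{-1/3}.$$

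### Lower bound

Let $D$ have a one-point base tree and a mark $a$ that is uniform on $[\frac14,\frac12]$. Its distance is $a+a'$. Let $T$ be an $n$-vertex tree with the uniform measure and any common edge length $\ell>0$. Suppose that some coupling $\pi$ of $T$ and $D$ has cost at most $\varepsilon$, where $0<\varepsilon\le1/512$. It suffices to prove that $\varepsilon^3n\ge c$.

*Step 1: the edges are short.* By Markov's inequality, $a+a'$ is within $2\varepsilon$ of $\ell\mathbb Z$ with probability at least $1/2$. This variable is supported on an interval of length $1/2$ and has density at most 4. Hence
$$\frac12\le16\varepsilon\Big(\frac1{2\ell}+1\Big),$$
which gives $\ell\le32\varepsilon\le1/16$.

*Step 2: choosing a root.* Draw $(v_1,a_1),(v_2,a_2),(v_3,a_3),(v,a)$ independently from $\pi$. Let $o$ be the median of $v_1,v_2,v_3$ in $T$.

In a tree, $(v_i|v_j)_v$ is the distance from $v$ to the segment $[v_i,v_j]$. All three segments contain $o$, and each component of $T\setminus\{o\}$ contains at most one of the $v_i$. Therefore
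$$d(o,v)=\max_{i<j}(v_i|v_j)_v.$$
The corresponding Gromov products in $D$ all equal $a$, and each of the three has mean error at most $3\varepsilon/2$. So we can fix a vertex $o$ such that $h=d(o,\cdot)$ satisfies $\int|h(v)-a|\,d\pi\le9\varepsilon/2$. For independent uniform vertices $v,v'$, it follows that
$$\mathbb P\big(h(v)\le\tfrac18\big)\le36\varepsilon,\qquad\mathbb E\,(v|v')_o=\tfrac12\,\mathbb E\big(h(v)+h(v')-d(v,v')\big)\le5\varepsilon.\tag{12}$$

*Step 3: counting edges.* For an edge $e$, let $p_e$ be the proportion of vertices that $e$ separates from $o$. Then $\mathbb E(v|v')_o=\ell\sum_ep_e^2$.

Let $\mathcal E$ be the set of edges whose endpoint farther from $o$ has height at most $1/8$. By (12), $|\mathcal E|\le36\varepsilon n$. At least half of the vertices have height above $1/8$. The path from $o$ to such a vertex contains edges of $\mathcal E$ of total length at least $1/8-\ell\ge1/16$. Hence $\ell\sum_{e\in\mathcal E}p_e\ge1/32$.

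By Cauchy–Schwarz and (12),
$$2^{-10}\le\ell\,|\mathcal E|\cdot\ell\sum_ep_e^2\le32\varepsilon\cdot36\varepsilon n\cdot5\varepsilon.$$
Thus $\varepsilon\ge cn^{-1/3}$. Since $\ell$ was arbitrary, this lower bound holds for every normalization of the graph distance. ∎
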